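# Sharp length–diameter bounds for the higher eigenvalues of quantum graphs with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** How small can the $k$-th Laplacian eigenvalue of a metric graph of total length $L$ and diameter $D$ be? We determine the infimum for every even $k$ and all $L,D$, and for every odd $k$ when $L\le\frac54kD$. This proves Kennedy's conjecture for all even $k$, and solves his open problem on the range $L\le kD/2$ for all $k$. In the remaining cases we determine the infimum up to a relative error of at most $\sqrt{D/L}$. The main tool is an equioscillation theorem along disjoint geodesics, which replaces nodal counting and is insensitive to cycles.

## 1. Introduction

Let $G$ be a compact connected metric graph with finitely many edges, total length $L=|G|$ and diameter $D$. Let $0=\mu_1<\mu_2\le\cdots$ be the eigenvalues of the Laplacian with continuity and Kirchhoff conditions, and let $\psi_1,\psi_2,\dots$ be real orthonormal eigenfunctions. Throughout, $k\ge2$.

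### Previous results

Nicaise [N] (for $k=2$) and Friedlander [F] proved that $\mu_k\ge\pi^2k^2/(4L^2)$. Kennedy, Kurasov, Malenová and Mugnolo [KKMM] bounded $\mu_2$ from below in terms of $L$ and $D$, and asked for the optimal bound.

Put
$$w(r)=r+\cot r,\qquad 0<r\le\pi/2 .$$
This function is decreasing. For $L>kD/2$, let $\omega_k=\omega_k(L,D)$ be the unique solution in $(0,\pi/D)$ of
$$\omega L=k\,w(\omega D/2),\quad\text{that is,}\quad \cos\frac{\omega D}2=\omega\Big(\frac Lk-\frac D2\Big)\sin\frac{\omega D}2. \tag{1}$$

Kennedy [K] proved the sharp bound $\mu_k\ge\omega_k^2$ when $k=2$ or $G$ is a tree. If $G$ has $\beta<k$ independent cycles and no loop longer than $D$, his bound has $k-\beta$ in place of $k$. The loss arises because a generic $k$-th eigenfunction is only guaranteed $k-\beta$ nodal domains. He left two problems open [K, Section 5]:

* He conjectured that $\mu_k>\omega_k^2$ for every graph with $L>kD/2$.
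* He asked what happens when $L\le kD/2$.

I know of no later progress on either problem. Other lower bounds for higher eigenvalues, such as those in [MP], require further structural data.

### New results

For $t=j\pi+s$, with $j\ge0$ an integer and $0\le s<\pi$, put
$$C(t)=\frac{j\pi}2+s-\arctan\Big(\frac12\tan\frac s2\Big).$$
The function $C$ is continuous, and for $0<s<\pi$,
$$C'(t)=1-\frac1{1+3\cos^2(s/2)}\in[0,3/4].$$
For $D\le L\le kD/2$, define $\omega_k$ as the unique positive solution of
$$\omega L=\frac{(k-1)\pi}2+C(\omega D). \tag{2}$$

**Theorem 1.** Let $G$ be any graph as above.

* **(a)** If $k$ is even and $L>kD/2$, then $\mu_k>\omega_k^2$.
* **(b)** If $L\le kD/2$, then $\mu_k\ge\omega_k^2$. For all such $k,L,D$, equality is attained by a tree.
* **(c)** If $k$ is odd and $kD/2<L\le\frac54kD$, then $\mu_k\ge\omega_k^2$.

In each case, $\omega_k^2$ is the infimum of $\mu_k$ over all graphs of length $L$ and diameter $D$.

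Part (a) rests on the following result. A *geodesic* means a shortest path.

**Theorem 2.** Let $W$ be a $(2m-1)$-dimensional space of continuous real functions on $G$ containing no nonzero constant. Then there are a nonzero $f\in W$ and $m$ geodesics such that each geodesic joins a global minimum point of $f$ to a global maximum point, and any two overlap in a set of length zero.

This is a graph counterpart of Chebyshev alternation and of the zigzag theorem of Chalendar, Fricain, Popov, Timotin and Troitsky [CFPTT], which suggested the approach.

I do not prove the exact conjecture for odd $k$ with $L>\frac54kD$, nor strictness in (c). The next theorem bounds the remaining gap.

**Theorem 3.** Every graph satisfies
$$\sum_{j=2}^k\frac1{\mu_j}\le\frac{k-1}{2k}\,LD,\qquad\text{and hence}\qquad \mu_k\ge\frac{2k}{LD}.$$
The constant $2k$ is optimal for every $k$. For odd $k$ and $L>kD/2$,
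$$\frac{\mu_k}{\omega_k^2}\ \ge\ 1-\min\Big\{\frac2k,\frac{kD}{2L}\Big\}\ \ge\ 1-\sqrt{D/L}.$$

## 2. Proof of Theorem 2

We begin with a finite version. Let $\Gamma$ be a finite connected simple graph of maximum degree at most $3$, with positive edge lengths that are linearly independent over $\mathbb Q$. Given a function $\phi$ on its vertices, the *score* of an oriented path $P$ from a vertex $x$ to a vertex $y$ is
$$\phi(y)-\phi(x)-|P|.$$
A path of maximal score is called *optimal*. Optimal paths are geodesics.

**Lemma 4.** Let $S$ be the boundary of $[-1,1]^{2m-1}$. Let $\phi_\xi$ depend linearly on $\xi\in\mathbb R^{2m-1}$, and suppose that $\max\phi_\xi-\min\phi_\xi>\operatorname{diam}\Gamma$ for all $\xi\in S$. Then for some $\xi\in S$ there are $m$ pairwise edge-disjoint optimal paths.

*Proof.* The maximal score is positive, so every optimal path contains an edge. This settles $m=1$. Let $n=m-1\ge1$, and suppose that the conclusion fails.

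*Step 1: optimal paths form a forest.* Let $A(\xi)$ be the set of oriented edges used by optimal paths for $\phi_\xi$. Put
$$u(v)=\min_x\big(\phi_\xi(x)+d(x,v)\big).$$
If an optimal path starts at $x$ and passes through $v$, then $u(v)=\phi_\xi(x)+d(x,v)$, since otherwise another starting point would give a higher score. Thus $u$ increases by exactly $|e|$ along each $e\in A(\xi)$.

Consequently $A(\xi)$ never contains both orientations of an edge. Its underlying unoriented edges form a forest, because a cycle would give a relation $\sum\pm|e|=0$.

*Step 2: the graph of turns.* Let $\mathcal T$ be the graph whose vertices are the oriented edges of $\Gamma$. Two of them are adjacent if the head of one is the tail of the other and they are not reverses of each other. Reversal $e\mapsto\bar e$ is an involution of $\mathcal T$. Let $T(\xi)$ be the subgraph induced on $A(\xi)$. Reversal maps $T(\xi)$ to $T(-\xi)$.

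The graph $T(\xi)$ is a forest. Indeed, it lies in the line graph of a forest, so any cycle in it consists of edges of $\Gamma$ at one common vertex. There are at most three such edges, and adjacency only joins incoming edges to outgoing ones. They therefore cannot form a cycle.

Each optimal path lies in one component of $T(\xi)$, and each component contains an optimal path. Paths in different components are edge-disjoint, since no edge occurs with both orientations. Hence $T(\xi)$ has at most $n$ components.

*Step 3: contractible carriers.* Regard $\mathcal T$ as a one-dimensional complex. Let $B(\xi)$ be the space of probability measures on $T(\xi)$ supported on at most $n$ points, with the weak topology. Contracting each component of $T(\xi)$ to a point deformation retracts $B(\xi)$ onto the simplex of all probability measures on these at most $n$ points. So $B(\xi)$ is contractible.

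Scores are affine in $\xi$. Subdivide the faces of $S$ by all hyperplanes on which two scores agree. The resulting polyhedral complex is centrally symmetric. The set $A(\xi)$ is constant on each relatively open cell, and can only grow on passing to a face of that cell.

A simplex of the barycentric subdivision corresponds to a chain of cells $c_0<\dots<c_j$. Assign to it the space $B(\xi)$, where $\xi$ is in the relative interior of $c_0$. Each face of this simplex is then assigned a subspace of $B(\xi)$.

We now build a continuous map $\xi\mapsto\nu_\xi$, skeleton by skeleton, that sends each simplex into its assigned space. For each antipodal pair of simplices, extend over one by contractibility and over the other by reversal. Then $\nu_{-\xi}$ is the reversal of $\nu_\xi$.

*Step 4: Borsuk–Ulam.* Choose vectors $V(e)\in\mathbb R^{2n}$ with $V(\bar e)=-V(e)$, such that any set of at most $2n$ of them belonging to distinct unoriented edges is linearly independent. Extend $V$ affinely over the edges of $\mathcal T$, and set
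$$\Theta(\xi)=\int V\,d\nu_\xi .$$
This map is continuous and odd. Each value is a convex combination of at most $2n$ vectors $V(e)$, with all $e$ in a single set $A(\xi')$. By Step 1 these vectors belong to distinct unoriented edges, so $\Theta(\xi)\ne0$. Since $S$ is a $2n$-sphere, this contradicts the Borsuk–Ulam theorem. ∎

*Proof of Theorem 2.* Identify $W$ with $\mathbb R^{2m-1}$. By compactness, $\max f-\min f$ is bounded away from zero for $f\in S$.

Fix a small $\varepsilon>0$. Subdivide $G$ so that it is simple and all edges are shorter than $\varepsilon$. Replace each vertex of degree $d\ge4$ by a path on $d$ vertices, one for each incident edge. Give the new edges tiny lengths and perturb the old lengths, so that all lengths are rationally independent and the sum of the absolute changes, including the new lengths, is less than $\varepsilon$. Call the result $\Gamma$, and let $\kappa:\Gamma\to G$ collapse the new edges.

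Apply Lemma 4 to $\phi_f=\varepsilon^{-1}f\circ\kappa$, and project the optimal paths to $G$. We obtain $f_\varepsilon\in S$ and $m$ curves, with endpoints $x_i,y_i$, any two of which share only finitely many points. The $i$-th curve has length at most $d(x_i,y_i)+2\varepsilon$. By optimality and the equicontinuity of $S$,
$$f_\varepsilon(y_i)-f_\varepsilon(x_i)\ge\max f_\varepsilon-\min f_\varepsilon-o(1).$$

Parametrise the curves at constant speed on $[0,1]$. Along a subsequence $\varepsilon\to0$, the functions converge to some $f\in S$, and the curves converge uniformly to geodesics from minimum points of $f$ to maximum points. If two limit geodesics shared a segment inside an edge, both approximating curves would eventually cover its middle third. This is impossible. ∎

## 3. Even $k$, and sharpness for $L>kD/2$

For a subgraph $X$, write
$$Q_X(f)=\int_X(f'^2-f^2),\qquad E_X(f)=|X|+Q_X(f)=\int_X(f'^2+1-f^2).$$
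The last integrand is nonnegative when $|f|\le1$. For $0<r\le\pi/2$ and $|t|\le1$, put
$$J_r(t)=2\int_0^t\sqrt{\csc^2r-s^2}\,ds,\qquad J(t)=J_{\pi/2}(t)=\arcsin t+t\sqrt{1-t^2}.$$
Direct integration gives $J_r(1)=w(r)+r\cot^2r$.

We use the Modica–Mortola trick. For $|f|\le1$,
$$f'^2+1-f^2\ \ge\ 2|f'|\sqrt{\csc^2r-f^2}-\cot^2r. \tag{3}$$
Thus, on a path $\gamma$ at whose ends $f$ takes the values $a$ and $b$,
$$E_\gamma(f)\ge|J_r(b)-J_r(a)|-|\gamma|\cot^2r. \tag{4}$$

*Proof of Theorem 1(a).* Let $k=2m$, and rescale so that $\mu_k=1$. We must show that $\omega_k<1$. This is clear if $D\ge\pi$, so let $r=D/2<\pi/2$.

Apply Theorem 2 to $W=\operatorname{span}(\psi_2,\dots,\psi_k)$. After adding a constant and scaling, we have $f\in\operatorname{span}(\psi_1,\dots,\psi_k)$ with $\max f=1$ and $\min f=-1$. In particular, $Q_G(f)\le0$. The geodesics $\gamma_1,\dots,\gamma_m$ have length at most $2r$, so (4) gives
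$$L\ \ge\ E_G(f)\ \ge\ \sum_{i=1}^mE_{\gamma_i}(f)\ \ge\ m\big(2J_r(1)-2r\cot^2r\big)=k\,w(r).$$

At a maximum point of $f$, the outgoing derivatives are nonpositive and sum to zero, so they all vanish. Hence (3) is strict near that point, and $L>k\,w(D/2)$. By (1), $\omega_k<1$. ∎

*Sharpness in (a) and (c).* We use essentially Kennedy's trees [K], which work for every $k$ and every $L>kD/2$. Take a star with $k$ legs of length $D/2-\varepsilon$. At each tip attach pendant edges of total length $L/k-D/2+\varepsilon$, the longest having length $\varepsilon$. This tree has length $L$ and diameter $D$.

For each leg, take the function equal to $\sin\omega_kt$ on that leg, where $t$ is the distance from the centre, constant on its pendant edges, and zero elsewhere. These $k$ functions have essentially disjoint supports. By (1), their Rayleigh quotients tend to $\omega_k^2$ as $\varepsilon\to0$. Thus $\inf\mu_k\le\omega_k^2$.

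## 4. The range $L\le kD/2$

First, $C$ is subadditive. The function $g(t)=C(t)-t/2$ is $\pi$-periodic, concave on $[0,\pi]$, and zero at $0$ and $\pi$. Let $a,b\in[0,\pi]$. If $a+b\le\pi$, concavity gives $g(a+b)\le g(a)+g(b)$. If $a+b>\pi$, apply the same argument to $g(\pi-\cdot)$ at $\pi-a$ and $\pi-b$.

**Lemma 5.** Let $Y$ be the closure of a nodal domain of an eigenfunction $u$ with eigenvalue $1$ on a tree. Then $|Y|\ge\pi/2$. If $Y$ contains a path $P$ of length $t>0$ joining two zeros of $u$, then $|Y|\ge\pi/2+C(t)$.

*Proof.* Normalise so that $u\ge0$ on $Y$ and $\max_Yu=1$. Integration by parts gives $|Y|=E_Y(u)$. Applying (4) with $r=\pi/2$ to a path from a maximum point to a zero gives $|Y|\ge\pi/2$.

If $t\ge\pi$, then $|Y|\ge t\ge\pi+C(t-\pi)=\pi/2+C(t)$.

Let $t<\pi$, and write $\max_Pu=\cos\theta$ with $\theta\in[0,\pi/2]$. A point attaining this maximum divides $P$ into parts of lengths $a$ and $t-a$. Since $u$ vanishes at both ends,
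$$Q_P(u)\ge\big(\cot a+\cot(t-a)\big)\cos^2\theta\ge M\cos^2\theta,\qquad M=2\cot(t/2).$$
The first inequality follows by expanding $\int(u'-u\cot x)^2dx\ge0$ on each part.

The path from a maximum point of $u|_Y$ to $P$ contributes at least $J(1)-J(\cos\theta)=\theta-\sin\theta\cos\theta$ to $E_Y(u)$. Hence
$$|Y|\ge t+M\cos^2\theta+\theta-\sin\theta\cos\theta .$$
The right side is smallest when $\tan\theta=M$. There it equals $t+\arctan M=\pi/2+C(t)$. ∎

*Proof of Theorem 1(b).* We show that every graph satisfies
$$\omega L-C(\omega D)\ge\frac{(k-1)\pi}2,\qquad \omega=\sqrt{\mu_k}. \tag{5}$$
The left side is strictly increasing in $\omega$, so (5) implies the lower bound.

Cutting $G$ to a tree preserves $L$, does not increase $\mu_k$, and does not decrease $D$. So it suffices to treat trees. For generic edge lengths on a tree without degree-two vertices, the eigenvalues are simple and the eigenfunctions do not vanish at vertices [BL]. In that case $\psi_k$ has exactly $k$ nodal domains [B]. By continuity we may assume this, and we rescale so that $\mu_k=1$.

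The zeros of $\psi_k$ divide a path of length $D$ into consecutive arcs of lengths $t_1,\dots,t_q$, lying in distinct nodal domains. If $q=1$, Lemma 5 gives $L\ge(k-1)\pi/2+D$, which implies (5).

Let $q\ge2$. The domain containing an inner arc has length at least $\pi/2+C(t_i)$. The domain containing an end arc has length at least
$$\max(\pi/2,t_i)\ge\pi/2+C\big((t_i-\pi/2)_+\big).$$
Every other domain has length at least $\pi/2$. By subadditivity and monotonicity,
$$L\ge\frac{k\pi}2+C\big((D-\pi)_+\big)\ge\frac{(k-1)\pi}2+C(D).$$
This proves (5).

To construct a minimiser, rescale so that $\omega_k=1$. Equation (2) and $D\le L\le kD/2$ give $\pi\le D\le(k-1)\pi$. If $D=(k-1)\pi$, then $L=D$ and the interval is extremal.

Otherwise write $D=j\pi+s$, with $1\le j\le k-2$ and $0\le s<\pi$. Divide a path of length $D$ into consecutive segments of lengths
$$\pi/2,\quad s,\quad \underbrace{\pi,\dots,\pi}_{j-1},\quad \pi/2 .$$
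At the midpoint of the second segment, attach an edge of length $b=\pi/2-\arctan(\frac12\tan\frac s2)$. At the first division point, attach $k-j-2$ edges of length $\pi/2$. The resulting tree has diameter $D$ and length $(k-1)\pi/2+C(D)=L$.

The division points split it into $k$ pieces. Each piece carries a function with Rayleigh quotient $1$ that vanishes at the division points. For the three-edge piece, this follows from $\tan b=2\cot(s/2)$; when $s=0$, that piece is a single edge of length $\pi/2$. Hence $\mu_k\le1$, and equality holds. ∎

## 5. Odd $k$

Here we cut $G$ to a graph with one cycle. We use a theorem of Birmelé, Bondy and Reed [BBR], in the following form: *if a family of pairwise intersecting connected subgraphs of a finite graph cannot be met by two vertices, then some cycle meets every member.*

**Lemma 6.** If $D\le2r$, there is a point or a cycle $Z\subset G$ such that every point of $G$ is within distance $r$ of $Z$.

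*Proof.* The closed balls of radius $r$ are connected and intersect pairwise. Since $G$ is compact and has finitely many cycles, it suffices to meet any finite family of these balls. Subdivide so that they are subgraphs of a simple graph.

By [BBR], we need only consider the case where two vertices $x,y$ meet all members, but no single vertex does. Choose $x,y$ as close as possible.

Suppose a vertex $z$ separates them. All members missing $z$ lie in one component of $G\setminus\{z\}$, so $z$ can replace $x$ or $y$, a contradiction. Nor can $xy$ be a bridge, since a member missing $x$ would then be disjoint from a member missing $y$. By Menger's theorem, $x$ and $y$ lie on a common cycle. ∎

For the rest of this section, fix $r\in[r_0,\pi/2)$, where $r_0=\arcsin\frac23$. Write $w=w(r)$, so that $w\le w(r_0)<1.85$. On $[-1,1]$ define
$$\Delta=2J-J_r,\qquad \chi=\max\{\Delta,\ J+\pi/2-w\}.$$
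Suppose that $|f|\le1$ and that $f$ runs from $1$ to $\sigma$ on a path $\gamma$ of length at most $r$. Applying (4) with parameters $r$ and $\pi/2$ gives
$$E_\gamma(f)\ge w+\chi(\sigma)-2J(\sigma). \tag{6}$$

**Lemma 7.**

1. $\chi(\sigma)\ge\frac34\sigma$ on $[0,\frac23]$, and $\chi(\sigma)\ge w/2$ on $[\frac23,1]$.
2. If $\sigma+\tau\ge0$, then $\chi(\sigma)+\chi(\tau)\ge0$.

*Proof.* The odd function $\Delta$ is concave on $[0,1]$. Since $\csc^2r\le\frac94$, we have $\Delta'(\frac23)>0$, so $\Delta$ increases on $[0,\frac23]$. Also $J(\frac23)>1.226$ and $J_r(\frac23)\le J_{r_0}(\frac23)<1.933$. Thus $\Delta(\frac23)>\frac12$ and $J(\frac23)+\pi/2>\frac32w$. This proves part 1.

For part 2 it remains to treat $\tau=-t$ with $0<t\le\sigma$. If $\sigma\le\frac23$, use $\Delta(\sigma)\ge\Delta(t)$. Otherwise put $t'=\max(t,\frac23)$. Then
$$\chi(\sigma)+\chi(-t)\ge\frac\pi2-w+J_r(t')-J(t')\ge\frac\pi2-w(r)+\frac43(\csc r-1).$$
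The last expression decreases in $r$ and vanishes at $r=\pi/2$. ∎

**Proposition 8.** Let $U$ consist of a cycle $Z$ with trees $T_p$ attached at points $p\in Z$, all but finitely many of them trivial. Suppose that each $T_p$ lies within distance $r$ of $p$. If $k\ge2$ and $\mu_k(U)<1$, then $|U|\ge kw$.

*Proof.* We use induction on $k$.

*The case $k=2$.* Shift and scale $\psi_2$ to a function $f$ with maximum $1$, attained in some $T_p$, and minimum $-1$, attained in some $T_q$. Then $|U|\ge E_U(f)$. If $p=q$, (4) gives $E_U(f)\ge2w$.

If $p\ne q$, put $\sigma=f(p)$ and $\tau=-f(q)$. When $\sigma+\tau\le0$, the two paths from the extrema to $Z$ contribute at least $2w-J_r(\sigma)-J_r(\tau)\ge2w$. When $\sigma+\tau>0$, each of the two arcs of $Z$ from $p$ to $q$ contributes at least $J(\sigma)+J(\tau)$. Then (6) and Lemma 7 give
$$E_U(f)\ge2w+\chi(\sigma)+\chi(\tau)\ge2w .$$

Now let $k\ge3$. If $T$ is a rooted tree of depth at most $r$ and $f$ vanishes at its root, then (4) gives
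$$Q_T(f)\ge(w-|T|)\max_Tf^2. \tag{7}$$

*Suppose some $|T_p|\ge w$.* Choose $z\in T_p$ farthest from $p$ such that the subtree $H$ beyond $z$ has length at least $w$. Each branch of $H$ at $z$ has length at most $w$. By (7), $Q_H(f)\ge0$ whenever $f(z)=0$.

Let $U'$ be $U$ with $H\setminus\{z\}$ removed. Restricting the functions in $\operatorname{span}(\psi_1,\dots,\psi_k)$ that vanish at $z$ gives a space of dimension at least $k-1$ on which $Q_{U'}$ is negative definite. By induction, $|U|=|U'|+|H|\ge kw$.

*Suppose $\ell=\max_p|T_p|<w$.* Let the maximum be attained at $z$. By (7), $Q_{T_p}$ has a unique minimiser $\varphi_p$ subject to $\varphi_p(p)=1$. It is nonnegative, since $|\varphi_p|$ is also a minimiser. Put $M_p=-Q_{T_p}(\varphi_p)$. The form
$$Q_Z(f)-\sum_pM_pf(p)^2,\qquad f(z)=0,$$
is at most $Q_U(f)$, so it has a negative subspace of dimension $k-1$.

This is a Dirichlet Sturm–Liouville form with point masses on the interval $Z\setminus\{z\}$. By Sturm's oscillation theorem, a nontrivial solution $u$ of its Euler–Lagrange equation that vanishes at the initial endpoint has at least $k-1$ further zeros. Extend $u$ to $T_p$ as $u(p)\varphi_p$.

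Consider the first $k-1$ arcs between consecutive zeros, each together with the trees attached to its interior. These subgraphs overlap each other and $T_z$ in length zero. Let $Y$ be one of them, and normalise so that $u\ge0$ on $Y$ and $\max_Yu=1$. Let the maximum be attained at $x\in T_p$, and put $\sigma=u(p)$. The two parts of the arc on either side of $p$ each contribute at least $J(\sigma)$ to $E_Y(u)$. By (6),
$$|Y|=E_Y(u)\ge w+\chi(\sigma).$$

We claim that $\chi(\sigma)\ge(w-\ell)/2$. For $\sigma\ge\frac23$ this follows from Lemma 7, so let $\sigma<\frac23$. Parametrise the path from $x$ to $p$ by $[0,b]$. A side branch of $T_p$ attached at time $t_i$ lowers $u'$ by the integral $q_i$ of $u$ over that branch. We have $q_i\ge0$ and $\sum q_i\le\ell-b$, so
$$\sigma=\cos b-\sum_iq_i\sin(b-t_i)\ge\cos b-(\ell-b)\sin b .$$
The right side decreases in $b$ up to $b'=\min(r,\ell)$. Hence
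$$\sigma\ge(w(b')-\ell)\sin b'\ge(w-\ell)\sin b'.$$
Moreover $\sin b'\ge\frac23$. This is assumed if $b'=r$, and if $b'=\ell$ it follows from $\cos\ell\le\sigma<\frac23$. Thus $\chi(\sigma)\ge\frac34\sigma\ge(w-\ell)/2$, as claimed.

Since $k\ge3$, summing gives
$$|U|\ge\ell+(k-1)\Big(w+\frac{w-\ell}2\Big)\ge kw. \qquad ∎$$

*Proof of Theorem 1(c).* Rescale so that $\omega_k=1$, and put $r=D/2$. Then $L=k\,w(r)$, and the hypothesis says that $w(r)\le\frac52r$. Since $w(r_0)>1.84>\frac52r_0$, we have $r_0<r<\pi/2$.

Suppose that $\mu_k<1$. Shrink $G$ slightly, keeping $r$ fixed, so that still $\mu_k<1$, while $L<k\,w(r)$ and $D\le2r$. Take $Z$ from Lemma 6. If $Z$ is a point, attach a loop there, short enough to keep $L<k\,w(r)$, and use that loop as $Z$. This does not increase $\mu_k$.

Subdivide the edges off $Z$ at the local maxima of $d(\cdot,Z)$. At each vertex off $Z$, detach all but one of the edges descending towards $Z$. These cuts preserve length and distances to $Z$, and do not increase $\mu_k$. The resulting graph contradicts Proposition 8. ∎

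## 6. Proof of Theorem 3

Let $F=(\psi_j/\sqrt{\mu_j})_{j=2}^k:G\to\mathbb R^{k-1}$. The functions $\psi_j'/\sqrt{\mu_j}$ are orthonormal. Bessel's inequality, applied to the signed indicator of a geodesic, gives
$$|F(x)-F(y)|^2\le d(x,y)\le D.$$
Jung's theorem states that a subset of $\mathbb R^n$ of diameter $\delta$ lies in a ball of squared radius $n\delta^2/(2n+2)$. Let $c$ be the centre of such a ball for $F(G)$. Since $\int_GF=0$,
$$\sum_{j=2}^k\frac1{\mu_j}=\int_G|F|^2\le\int_G|F-c|^2\le\frac{k-1}{2k}LD .$$
In particular, $\mu_k\ge2k/(LD)$.

Let $L>kD/2$. From (1) and $\cot x<1/x$,
$$\omega_k^2\Big(1-\frac{kD}{2L}\Big)<\frac{2k}{LD}.$$
Thus $\mu_k/\omega_k^2\ge1-kD/(2L)$. Letting $L/D\to\infty$ in the examples of Section 3 also shows that the constant $2k$ is optimal.

If $k$ is odd, Theorem 1(a) gives $\mu_k\ge\mu_{k-1}>\omega_{k-1}^2$. Since $\omega_{k-1}\le\omega_k$ and $w$ is decreasing, (1) gives $\omega_{k-1}\ge(1-1/k)\omega_k$. Hence $\mu_k/\omega_k^2\ge1-2/k$. Finally, the smaller of $2/k$ and $kD/(2L)$ is at most their geometric mean $\sqrt{D/L}$. ∎

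**Remark.** The same Bessel–Jung argument applies to the combinatorial Laplacian of a connected graph with $n$ vertices and diameter $D$. It gives $\lambda_k\ge2k/(nD)$ for $2\le k\le n$. This extends the bound $\lambda_2\ge4/(nD)$ in [M] to the higher eigenvalues, another question raised in [K].
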